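\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Exact localization law for a near integrable billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomolny, Dennis and Dubertrand predicted that the circular billiard with Robin coefficient $k\cos\phi$ has strongly localized eigenfunctions. This is proved here for the coefficient $\lambda k\cos\phi$, for every $\lambda>0$ and a set of levels of density one. No parameter is taken to be random or generic. The exponential decay rate is determined from above and from below. We also obtain the exponential rate of the even--odd splitting, the limiting shape of the states near their centre, and a closed formula for the displacement of the levels from the Neumann ones.
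\end{abstract}

\section{Introduction}

Approximate eigenfunctions of a perturbed integrable system can often be constructed. It is much harder to show that exact eigenfunctions resemble them, because two approximate states far apart in phase space mix when their energies are close enough. Exponentially small quantities, such as tails of wave functions and tunnelling splittings, are especially sensitive to these coincidences.

We determine such quantities for the billiard of Berry and Dennis \cite{BD},
\begin{equation}
(\Delta+k^2)\Psi=0\quad(r<1),\qquad
\partial_r\Psi=\lambda k\cos\phi\;\Psi\quad(r=1).
\label{problem}
\end{equation}
The original model has $\lambda=1$. A value $k>0$ admitting a non-zero solution is called a \emph{level}. Solutions can be chosen even or odd in $\phi$, with real boundary coefficients $a_j$ defined by
\begin{equation}
\Psi(1,\phi)=\sum_{j\in\mathbb Z}a_j\,\ee^{\ii j\phi}.
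\end{equation}

Bogomolny, Dennis and Dubertrand \cite{BDD} related the recurrence for $a_j$ to the Lloyd model \cite{Lloyd} and to the Maryland model \cite{GFP}. Treating the phases of Bessel functions as random, they argued that most states decay from a centre $m$ with the Lloyd exponent, have $k$ near a zero of $J_m'$, and form nearly degenerate doublets. They estimated the displacement of $k$ from $3\times3$ and $5\times5$ truncations, and found a plateau of $|a_j|$ for $k<j<\sqrt2\,k$. These conclusions were supported numerically and, to our knowledge, have not been proved.

The closest rigorous results concern other systems. The Maryland model, whose phase is linear, is exactly soluble \cite{GFP,FP,Simon}, and sharp localization results are known for it \cite{HJY}. For a quadratic phase, Shi and Wen \cite{SW} recently proved localization at all couplings for almost every frequency and phase. Their estimate is an upper bound, with a rate equal to a fraction of the Lloyd exponent. For perturbed integrable systems, most eigenvalues have asymptotic expansions \cite{BL}. Gomes and Hassell \cite{GH} obtained eigenfunctions with positive mass on KAM tori for almost every member of a one-parameter family. In \cite{SW,GH} resonances are removed by varying a parameter, which gives no information about a prescribed value such as $\lambda=1$. We remove them by counting lattice points.

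To state the result, define
\begin{equation}
\gamma(t)=\begin{cases}
\mathrm{arsinh}\big(\sqrt{1-t^2}/\lambda\big), & 0\le t\le1,\\
0, & 1\le t\le\sqrt{1+\lambda^2},\\
\mathrm{arcosh}\big(\sqrt{t^2-1}/\lambda\big), & t\ge\sqrt{1+\lambda^2},
\end{cases}
\qquad
\Gamma(i,j)=\Big|\int_i^j\gamma(t/k)\,\dd t\Big|.
\end{equation}
Let $\Theta_\delta$ be the set of $\theta\in(0,\pi/2)$ with $|\sin2q\theta|\ge\delta q^{-2}$ for all integers $q\ge1$. Its complement has measure $O(\delta)$. For such an angle write $s=\sin\theta$, $\gamma=\gamma(\cos\theta)$, $w=s/\lambda=\sinh\gamma$, and put
\begin{equation}
\chi(\phi)=\sum_{q=1,3,5,\dots}\frac{2(-1)^{(q-1)/2}\ee^{-q\gamma}}{q\sin q\theta}\sin q\phi,
\qquad
\ee^{\ii\chi(\phi)}=\sum_jv_j\ee^{\ii j\phi},
\qquad u_j=v_j\cos j\theta,
\label{profile}
\end{equation}
\begin{equation}
F(\theta)=\frac{1-\tanh\gamma}{2s^4}-\frac1{s^2}\sum_{q=1,3,5,\dots}\ee^{-2q\gamma}
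\Big(\frac1{\sin^2q\theta}+2\tanh\gamma\,\cot\theta\,\cot q\theta\Big).
\label{F}
\end{equation}
The interval $[K,2K]$ contains asymptotically $3K^2/4$ levels, counted with multiplicity.

\medskip\noindent
\textbf{Theorem.} \emph{Fix $\lambda>0$ and $0<\eta<1$. There is $\ep>0$ such that, for all large $K$, all but $\eta K^2$ of the levels in $[K,2K]$ are simple and form disjoint doublets $k^+$ (even), $k^-$ (odd). Each doublet has its own pair $(m,x)$, with $J_m'(x)=0$ and $\ep\le m/x\le1-\ep$, and an angle $\theta\in\Theta_\ep$ with $|\cos\theta-m/x|\le1/K$. Both states, suitably normalized, satisfy}
\begin{align}
\Big|\ln\sqrt{a_j^2+a_{j+1}^2}+\Gamma(m,j)\Big|&\le\eta|j-m|
&&\big(j\ge0,\ |j-m|\ge\ln^{27}K\big),\label{T1}\\
|a_{m+j}-u_j|&\le K^{-1+o(1)}\ee^{-(1-\eta)\gamma|j|}
&&\big(|j|\le\ln^{27}K\big).\label{T2}
\end{align}
\emph{The two levels satisfy}
\begin{align}
k^\pm&=x+F(\theta)/x+O(K^{-2+o(1)}),\label{T3}\\
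\ln|k^+-k^-|&=-2\Gamma(0,m)+O(K/\ln K).\label{T4}
\end{align}

Formula (\ref{T1}) covers the exponential decay, the plateau and the final fast decay. The function $F$ is negative, so almost all levels lie below their Neumann partners. Their displacement has the order of the mean level spacing, and its limiting distribution has infinite mean.

Section~\ref{rec} collects elementary facts about the recurrence. In Section~\ref{strong} we construct approximate states and compute their levels. Section~\ref{res} shows that most of them are free of resonances. The decay law is proved in Sections~\ref{loc} and~\ref{large}, and the splitting in Section~\ref{split}. Section~\ref{concl} is a summary. The lattice point count and two other calculations are placed in the Appendices.

\section{Recurrence relations}\label{rec}

We fix a small $\ep$, to be chosen in terms of $\eta$ and $\lambda$, and let $K\to\infty$. Constants denoted by $C_0$ depend only on $\lambda$. All other constants may also depend on $\ep$ and $\eta$. We use the scales
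\begin{equation}
L=\ln K,\qquad\delta=L^{-2},\qquad\ell=\lceil L^5\rceil,\qquad\omega=\ee^{-L^2}.
\end{equation}

When no $J_j(k)$ vanishes, (\ref{problem}) is equivalent to \cite{BD,BDD}
\begin{equation}
V_j(k)a_j=a_{j+1}+a_{j-1},\qquad V_j=\frac2\lambda\rho_j,\qquad\rho_j=\frac{J_j'}{J_j},
\label{rr}
\end{equation}
with $a$ square summable. Put $(Ta)_j=a_{j+1}+a_{j-1}$. For a finite or infinite interval $I$ of integers, let $A_I(t)$ be the restriction of $\mathrm{diag}(V_j(t))-T$ to $I$, and let $n_I(t)$ be its number of negative eigenvalues. The zeros of $J_j$, $j\in I$, are the \emph{poles of $I$}.

We need two classical identities \cite{Watson}, in which $z$ runs over the positive zeros of $J_j$:
\begin{equation}
\rho_j(t)=\frac{|j|}t+\sum_z\Big(\frac1{t-z}+\frac1{t+z}\Big),\qquad
-\rho_j'=\rho_j^2+\frac{\rho_j}t+1-\frac{j^2}{t^2}.
\label{riccati}
\end{equation}
The first shows that $\mathrm{Im}\,V_j<0$ in the upper half-plane. For real $t\ge1$ they give
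\begin{equation}
\frac1{2t}\le-\rho_j'\le(1+|\rho_j|)^2;
\label{deriv}
\end{equation}
for the lower bound use the first identity if $|j|\ge t/2$ and the second otherwise. If $|j|\le2t$, a large solution of the second equation blows up within a distance $2/|\rho_j|$. Hence
\begin{equation}
|V_j(t)|\le C_0\big(1+\dist(t,\text{zeros of }J_j)^{-1}\big),\qquad|j|\le2t.
\label{Vbound}
\end{equation}

Debye's steepest descent formula \cite[Ch.~8]{Watson} is
\begin{equation}
\begin{split}
H^{(1,2)}_\mu(k)&=\sqrt{2/\pi}\,(k^2-\mu^2)^{-1/4}\ee^{\pm\ii(\Phi-\pi/4)}\big(1+O(1/K)\big),\\
\Phi(\mu,k)&=\sqrt{k^2-\mu^2}-\mu\arccos(\mu/k).
\end{split}
\end{equation}
It holds uniformly for $(\mu,k)/K$ in a complex neighbourhood of the real set $1/2\le k/K\le3$, $0\le\mu/k\le1-\ep/2$. There we write $H^{(1,2)}_\mu=M\ee^{\pm\ii\vartheta}$, with $M$ and $\vartheta=\Phi-\pi/4+O(1/K)$ holomorphic and real at real points. Then
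\begin{equation}
\rho_\mu=\beta-\vartheta_k\tan\vartheta,\qquad
\beta=\frac{M_k}M=-\frac k{2(k^2-\mu^2)}+O(K^{-2}),
\label{tan}
\end{equation}
where the subscript $k$ denotes a derivative. Derivatives of the remainders are bounded by Cauchy's inequality. For $j\ge(1+\ep)k$ the corresponding formula is
\begin{equation}
\rho_j(k)=\sqrt{j^2/k^2-1}\,\big(1+O(1/K)\big).
\label{outside}
\end{equation}

To count levels, consider the form
\[
Q_t(\Psi)=\int_{r<1}\big(|\nabla\Psi|^2-t^2|\Psi|^2\big)-\lambda t\int_{r=1}\cos\phi\,|\Psi|^2
\]
on $H^1$ functions whose azimuthal numbers lie in $I$. The values $t>0$ at which it has a kernel are the \emph{levels of $I$}. For $I=\mathbb Z$ they are the levels of (\ref{problem}). Since $Q_t/t$ decreases strictly, the negative index of $Q_t$ grows by the multiplicity at each level.

Split $\Psi$ into a Helmholtz solution and a function vanishing at $r=1$, as in \cite{Friedlander}. The parts are $Q_t$-orthogonal, and on the first $Q_t=\pi\lambda t\langle a,A_Ia\rangle$. Therefore, when $t_1,t_2$ are neither levels nor poles,
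\begin{equation}
\#\{\text{levels of }I\text{ in }(t_1,t_2)\}
=\#\{\text{poles of }I\text{ in }(t_1,t_2)\}+n_I(t_2)-n_I(t_1).
\label{count}
\end{equation}
By (\ref{outside}), $n_I\le\min(|I|,C_0K)$ on $[K/2,3K]$.

A pair $(m,x)$ with $m\ge1$, $J_m'(x)=0$ and $K\le x\le2K$ will be called a \emph{label}. The zeros of $J_m$ and $J_m'$ interlace, exceed $m$, and are bounded in number on each unit interval. So the number of levels of (\ref{problem}) in $[K,2K]$ is twice the number of labels, up to $O(K)$.

Finally, let $K-1\le t\le2K+1$. If $I$ has no level within a distance $d\le1$ of $t$, then
\begin{equation}
\|A_I(t)^{-1}\|\le C_0K/d.
\label{resolvent}
\end{equation}
Indeed, $R=A_I^{-1}$ is analytic except at levels. At a pole this is seen by multiplying the singular columns of $A_I$ by $J_j$. By (\ref{deriv}), $R'=-RA_I'R\ge R^2/(C_0K)$. For a unit vector $y$, the function $p=\langle y,Ry\rangle$ thus obeys $p'\ge p^2/(C_0K)$, and it blows up within a distance $C_0K/|p|$. This proves (\ref{resolvent}). The same proof applies to each parity class when $I=\mathbb Z$.

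\section{Strongly localized states}\label{strong}

Near a centre $m\approx k\cos\theta$, the recurrence is close to that of the Maryland operator
\[
\mathcal M=\mathrm{diag}(2w\tan j\theta)-T.
\]
We first recall its solution \cite{GFP,FP,Simon} in a form suited to perturbation theory. Assume $\theta\in\Theta_\delta$ and $\cos\theta\le1-\ep/2$. Sequences are identified with their Fourier series, so that $v=\ee^{\ii\chi}$. Since $\chi$ is odd and $\chi(\pi-\phi)=\chi(\phi)$, the $v_j$ are real and $v_{-j}=(-1)^jv_j$. Also $\sum v_j^2=1$.

The factorization $w+\ii\cos\phi=\frac12\ee^\gamma(1+\ii\ee^{-\gamma+\ii\phi})(1+\ii\ee^{-\gamma-\ii\phi})$ gives
\begin{equation}
\alpha(\phi)\equiv\arctan\frac{\cos\phi}w=\sum_{q\ \mathrm{odd}}\alpha_q\cos q\phi,\qquad
\alpha_q=\frac2q(-1)^{(q-1)/2}\ee^{-q\gamma}.
\label{alpha}
\end{equation}
Hence $\chi(\phi\pm\theta)=\psi(\phi)\pm\alpha(\phi)$ with $\psi$ odd, and $u=\ee^{\ii\psi}\cos\alpha$. In particular $|u(\phi)|$ is bounded below on the real axis.

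Let $\mathsf C$ and $\mathsf S$ multiply the $j$th coefficient by $\cos j\theta$ and $\sin j\theta$. For any function $h$,
\begin{align*}
\mathcal M\mathsf C(vh)
&=-\ii(w-\ii\cos\phi)(vh)(\phi+\theta)+\ii(w+\ii\cos\phi)(vh)(\phi-\theta)\\
&=\frac{2w}{u(-\phi)}\,\mathsf Sh .
\end{align*}
Define $Bg=(2w)^{-1}\mathsf C\big(v\,\mathsf S^{-1}[u(-\phi)g]\big)$, where $\mathsf S^{-1}$ sends the constant term to zero. The constant term of $u(-\phi)g$ is $\langle u,g\rangle=\sum u_jg_j$. For finitely supported $g$ and $y$ we therefore have
\begin{equation}
\mathcal Mu=0,\qquad\mathcal MBg=g\ \text{ if }\langle u,g\rangle=0,\qquad B\mathcal My=y-cu,
\label{inverse}
\end{equation}
with a number $c$ depending on $y$.

We use the norms $\|g\|_b^2=\sum|g_j|^2\cosh2bj$ in two cases:
\[
\theta\in\Theta_\delta,\quad0\le b\le\delta;\qquad\text{or}\qquad\theta\in\Theta_\ep,\quad b=(1-\eta)\gamma.
\]
In both, $u$ and $v$ are bounded by a constant for $|\mathrm{Im}\,\phi|\le b+\delta$. In the first case this follows from $|\chi'|\le C/\delta$, and in the second from (\ref{profile}). So multiplication by $u$ or $v$ is bounded for all weights up to $b+\delta$.

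If $g$ is supported in $|j|\le N$ with $N\ge\ell$, then $\|g\|_{b+1/N}\le C\|g\|_b$. Moreover $\mathsf S^{-1}$ maps the weight $b+1/N$ to the weight $b$ with norm $O(N^2/\delta)$. Thus
\begin{equation}
\|Bg\|_b\le C\delta^{-1}N^2\|g\|_b.
\label{Bbound}
\end{equation}

We say that a label \emph{has the angle} $\theta$ if $|\cos\theta-m/x|\le1/K$. For the labels with $x$ in a unit interval, the intervals $m/x\pm1/K$ overlap boundedly. Consequently, for any $\delta'>0$, at most $C_0\delta'K^2$ labels have no angle in $\Theta_{\delta'}$. A label is \emph{regular} if $\delta K\le m\le(1-\ep)x$ and it has an angle in $\Theta_\delta$. By (\ref{tan}) it satisfies $\vartheta(m,x)=\pi n+O(1/K)$ with an integer $n$.

We now construct a quantization condition that is very accurate and also analytic in the quantum numbers. Divide the $(\mu,k)$ plane into square cells of side $\ell^{-31}K$. In each cell containing regular labels, choose an angle $\theta\in\Theta_\delta$ of one of them. For complex $(\mu,k)$ within a distance $\ell^{-30}K$ of the cell, and for $|\varphi|\le\ell^{-20}$, put
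\begin{equation}
W_j=\frac2\lambda\Big[\beta-\vartheta_k\tan\big(\varphi+\vartheta(\mu+j,k)-\vartheta(\mu,k)\big)\Big]-2w\tan j\theta,
\qquad|j|\le\ell,
\label{W}
\end{equation}
with $\beta$ and $\vartheta_k$ taken at $(\mu+j,k)$. Put $W_j=0$ for $|j|>\ell$, and let $W=\mathrm{diag}(W_j)$.

Write $\zeta=|\mu/k-\cos\theta|+1/K=O(\ell^{-30})$. Since $|\cos j\theta|\ge\ell^{-3}$ for $|j|\le\ell$, Taylor's formula gives
\[
W_j=-\frac{2w\varphi}{\cos^2j\theta}+O(\ell^9|\varphi|^2+\ell^8\zeta).
\]
By (\ref{Bbound}), for $b\le\delta$ the operator $BW$ has norm at most $\ell^3\max|W_j|=O(\ell^{-11})$. Hence $y=(1+BW)^{-1}u$ is well defined, $\|y\|_\delta=O(1)$, $\|y\|_0\asymp1$, and
\begin{equation}
\langle u,Wy\rangle=-2w\varphi+O(\ell^{15}|\varphi|^2+\ell^8\zeta).
\label{secular}
\end{equation}
By Rouch\'e's theorem this function has exactly one zero $\varphi(\mu,k)$ in $|\varphi|<\ell^{-20}$. The zero is holomorphic in $(\mu,k)$ and real at real points. At this zero, (\ref{inverse}) gives $(\mathcal M+W)y=0$.

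The \emph{quasi-level} $\kappa$ of a regular label in the cell is the solution near $x$ of
\begin{equation}
\vartheta(m,\kappa)-\varphi(m,\kappa)=\pi n.
\label{quant}
\end{equation}
At this point $2w\tan j\theta+W_j=V_{m+j}(\kappa)$ for $|j|\le\ell$. Cut $y$ off to $|j|\le\ell$, normalize it, and centre it at $m$. The result solves (\ref{rr}) at $\kappa$ with an error $O(\ee^{-\delta\ell})=O(\ee^{-L^3})$.

By (\ref{resolvent}), \emph{every interval containing $[m-\ell,m+\ell]$ has a level within $\omega^2$ of $\kappa$}. Adding and subtracting the mirror image of $y$, we also obtain an even level $k^+$ and an odd level $k^-$ of the billiard within $\omega^2$ of $\kappa$.

It remains to compute $\kappa$. Keep the cut-off unit vector $y$ and the number $\varphi=\vartheta(m,\kappa)-\pi n$. Redefine $\mathcal M,u,B,W$ using any angle $\theta\in\Theta_\delta$ of the label itself, so that now $\zeta=O(1/K)$. We still have $(\mathcal M+W)y=O(\ee^{-L^3})$. Applying $B$, and separately pairing with $u$, we find
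\[
y=cu+O\big(\ell^3\max|W_j|\big),\qquad\langle u,Wy\rangle=0,
\]
both up to errors $O(K^{-10})$. In particular $|c|\asymp1$. As in (\ref{secular}), this gives first $\varphi=O(K^{-1+o(1)})$ and then
\begin{equation}
\langle u,Wu\rangle=O(K^{-2+o(1)}).
\label{first}
\end{equation}

Put $\cos\theta_1=m/\kappa$. Since $\Phi_\mu=-\theta_1$, $\Phi_k=\sin\theta_1$ and $\Phi_{\mu\mu}=1/(\kappa\sin\theta_1)$, we have, up to $O(K^{-2+o(1)})$,
\[
\frac\lambda2W_j=\big[\sin\theta_1\tan j\theta_1-s\tan j\theta\big]-\frac1{2xs^2}
-\frac jx\cot\theta\tan j\theta-\frac{s\varphi+j^2/(2x)}{\cos^2j\theta}.
\]
The square bracket is odd in $j$ and drops out of (\ref{first}). This is the cancellation noticed in \cite{BDD}. By (\ref{tan}), the Neumann zero has $\vartheta(m,x)-\pi n=-1/(2xs^3)+O(K^{-2})$. Subtracting the two phases and dividing by $s$ gives $\kappa=x+F/x+O(K^{-2+o(1)})$, where
\begin{equation}
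F=-\frac1{2s^2}\sum_jv_j^2\Big(j^2+j\cot\theta\,\sin2j\theta-\frac{\sin^2j\theta}{s^2}\Big).
\label{Fsum}
\end{equation}
Appendix~\ref{appF} shows that this sum equals (\ref{F}), which proves (\ref{T3}).

As a check, take $\lambda=1$ and replace $v$ by the normalized three-term vector of \cite{BDD}, for which $v_{\pm1}=\pm v_0/(2s^2)$. Then (\ref{Fsum}) becomes $-\cot^2\theta/(1+2s^4)$, which is the $3\times3$ formula of that paper.

\section{Absence of resonances}\label{res}

Call a regular label \emph{isolated} if its quasi-level is at a distance at least $4\omega$ from the quasi-levels of all other regular labels, and from all zeros $z\in[K,2K]$ of the functions $J_j$ with $0\le j\le(1-\ep)z$. Appendix~\ref{appS} proves that, for some $c>0$,
\begin{equation}
\#\{\text{regular labels that are not isolated}\}=O(K^{2-c}).
\label{separation}
\end{equation}
Thus all but $O(\delta K^2)$ labels with $m\le(1-\ep)x$ are isolated.

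Some levels are not described by quasi-levels, and we know nothing about their positions. However, they are few, and each can be close to only one isolated quasi-level. A similar pigeonhole argument is used in \cite{GH}.

A \emph{block} is the set of integers in an open interval $(a2^p,(a+i)2^p)\subset(0,2K)$, where $a$ is an integer, $i\in\{1,2,3\}$ and $2^p\ge L^{21}$. There are $O(KL^{-21})$ blocks, and each site lies in $O(L)$ of them. The \emph{window} of a block $I$ consists of the $t\in[K,2K]$ with $\max I\le(1-\ep)t$.

By (\ref{count}), the number of levels of $I$ in its window equals, up to $O(|I|)$, the number of labels with $m\in I$ and $x$ in the window. Suppose such a label is isolated, $[m-\ell,m+\ell]\subset I$, and $x$ is at least $1$ away from the ends of the window. Then we assign to it a level of $I$ within $\omega^2$ of its quasi-level. Different labels receive different levels. The number of unassigned levels, summed over all blocks, is therefore
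\[
O\big(LK+L\,\delta K^2+KL^{-21}\,\ell K\big)=O(K^2/L).
\]

Let $G$ be the power of $2$ in $[2KL^{-3},4KL^{-3})$. The following points of $[K,2K]$ are called \emph{stray}:
\begin{itemize}
\item[(a)] the unassigned levels just counted;
\item[(b)] the zeros $z$ of the functions $J_j$ with $j>(1-4\ep)z$;
\item[(c)] the levels of the intervals $(-2^p,2^p)$ with $1\le2^p\le G$;
\item[(d)] the levels $t$ of $(X,\infty)$, where $X$ is a multiple of $G$ and $|X-(1-2\ep)t|\le2G$.
\end{itemize}
There are at most $C_0\ep K^2$ points of type (b). By (\ref{count}) there are $O(K^2L^{-3})$ of type (c), and at most $C_0\ep K^2+O(KL^3)$ of type (d). For large $K$ the total is at most $C_0\ep K^2$.

An isolated label is \emph{good} if it has an angle $\theta\in\Theta_\ep$, if
\[
K+1\le x\le2K-1,\qquad\ep\le m/x\le1-\ep^{1/4},
\]
if $\kappa$ is at a distance at least $2\omega$ from every stray point, and if
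\begin{equation}
\sum_{z\ \text{of type (b)}}\ln^+\frac1{|\kappa-z|}\le\sqrt\ep\,K.
\label{edge}
\end{equation}

\emph{All but $C_0\ep^{1/4}K^2$ labels are good.} Each stray point excludes at most one isolated label, so only (\ref{edge}) needs discussion. Fix $z$ and $\tau\le1$. If $|\kappa-z|\le\tau$, then $\vartheta(m,z)$ is within $2\tau+K^{-1/2}$ of $\pi\mathbb Z$. Since $\vartheta_{\mu\mu}\asymp1/K$, van der Corput's estimate gives
\[
\sum_{0\le m\le(1-\ep/2)z}\ee^{2\ii p\vartheta(m,z)}=O(\sqrt{pK}),\qquad p=1,2,\dots
\]
By the Erd\H os--Tur\'an inequality \cite{KN}, there are at most $C_0\tau K+O(K^{2/3})$ such labels. Integrate against $\dd\tau/\tau$ from $2\omega$ to $1$ and sum over $z$. The left side of (\ref{edge}), summed over the labels satisfying the other conditions, is then at most $C_0\ep K^3$. So (\ref{edge}) fails for at most $C_0\sqrt\ep K^2$ of them.

For small $\ep$, the doublets of good labels therefore account for all but $\eta K^2$ levels. From now on we fix a good label with its angle $\theta\in\Theta_\ep$, and $k$ denotes either $k^+$ or $k^-$.

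By construction, $k$ is at a distance at least $\omega$ from every zero of every $J_j$ and from every stray point. It is also at a distance at least $\omega$ from all levels of any block
\begin{equation}
I\subset\big(0,(1-\tfrac32\ep)k\big),\qquad m\notin I,
\label{blocks}
\end{equation}
because the assigned levels of $I$ belong to other labels. In particular all $V_j(k)$ are finite. Two square summable solutions of (\ref{rr}) have zero Wronskian, so $k$ is a simple level.

\section{Localization}\label{loc}

The main step is a deterministic form of Lloyd's formula. Let $I=(i,j)$ be a block satisfying (\ref{blocks}) and $|I|\asymp L^{-3}\dist(I,m)$. We claim that $D_I=\det A_I$ obeys
\begin{equation}
\ln|D_I(k)|=\Gamma(i,j)+O(|I|/L).
\label{lloyd}
\end{equation}
The proof is of Thouless type \cite{Thouless}. As in \cite{SW}, it combines the uniform distribution of zeros with a lower bound on the distance to the nearest one.

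First move $k$ off the real axis. By (\ref{tan}), at $k+\ii L$ each $\tan\vartheta$ equals $\ii+O(K^{-c})$. Since $|I|=O(KL^{-3})$, we have in operator norm
\[
A_I(k+\ii L)=-(2\ii\sinh\gamma_I+T)+O(L^{-3}),\qquad\gamma_I=\gamma(i/k).
\]
The main term has a bounded inverse. On $N$ sites the modulus of its determinant is $(\ee^{(N+1)\gamma_I}+(-1)^N\ee^{-(N+1)\gamma_I})/(2\cosh\gamma_I)$. Hence
\begin{equation}
\ln|D_I(k+\ii L)|=\Gamma(i,j)+O(|I|L^{-3}).
\label{complex}
\end{equation}

When $\mathrm{Im}\,t>0$, the eigenvalues of $A_I(t)$ lie in the lower half-plane. So $\mathrm{tr}\ln A_I$ is holomorphic there, and its imaginary part is bounded, with boundary value $-\pi n_I(t)$. The Schwarz integral formula gives
\begin{equation}
\ln\Big|\frac{D_I(k+\ii L)}{D_I(k)}\Big|
=\mathrm{p.v.}\!\int_{-\infty}^\infty\Big(n_I(t)-\frac{|I|}2\Big)\frac{L^2\,\dd t}{(t-k)\big((t-k)^2+L^2\big)},
\end{equation}
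where $|I|/2$ may be subtracted because the kernel is odd.

The range $|t-k|<\omega$ contains no level or pole, so $n_I$ is constant there and this range contributes nothing. The range $|t-k|>L^2$ contributes $O(|I|L^{-2})$. In the remaining range, Appendix~\ref{appN} proves that
\begin{equation}
n_I(t)=|I|/2+O(|I|L^{-3}).
\label{half}
\end{equation}
The contribution is $O(|I|L^{-3}\ln(L/\omega))=O(|I|/L)$. With (\ref{complex}), this proves (\ref{lloyd}).

We now join blocks together. Take the maximal dyadic intervals $J\subset[0,\infty)$ with $|J|\le L^{-3}\dist(J,m)$, and keep those of length at least $L^{21}$. They tile the half-line outside a central interval whose ends are at a distance $\asymp L^{24}$ from $m$. Each has $|J|\asymp L^{-3}\dist(J,m)$. Moving away from $m$, the length stays the same or doubles. Below $(1-\frac32\ep)k$, formula (\ref{lloyd}) thus applies to the interior of each tile and of each union of two neighbours.

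Let $X_0<X_1<\dots<X_N$ be the consecutive endpoints to the right of $m$, where $X\equiv X_{N-1}$ is the multiple of $G$ nearest to $(1-2\ep)k$. This multiple is an endpoint, since the tiles there are no longer than $G$. As $k$ avoids the stray points of type (d), (\ref{resolvent}) gives
\begin{equation}
\Big(\sum_{j>X}a_j^2\Big)^{1/2}\le\omega^{-2}|a_X|.
\label{tail}
\end{equation}
Cramer's rule on $(X_{i-1},X_{i+1})$ gives
\begin{equation}
a_{X_i}=\frac{D_{(X_i,X_{i+1})}}{D_{(X_{i-1},X_{i+1})}}\,a_{X_{i-1}}
+\frac{D_{(X_{i-1},X_i)}}{D_{(X_{i-1},X_{i+1})}}\,a_{X_{i+1}}.
\label{three}
\end{equation}
By (\ref{lloyd}), both coefficients are $O(\ee^{-cL^{21}})$. Starting from (\ref{tail}), downward induction shows that $|a_{X_{i+1}}|\le\omega^{-2}|a_{X_i}|$ for all $i<N$. The last term of (\ref{three}) is therefore $o(|a_{X_i}|)$, and
\begin{equation}
|a_{X_i}|=|a_{X_{i-1}}|\exp\Big[-\Gamma(X_{i-1},X_i)+O\Big(\frac{|X_i-X_{i-1}|}L\Big)\Big],\qquad0<i<N.
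\label{step}
\end{equation}
To the left of $m$ the endpoints descend to $X_{N-1}=2^p$ and $X_N=0$. Parity and the avoidance of stray points of type (c) give $|a_0|\le\omega^{-2}|a_{2^p}|$. This replaces (\ref{tail}), and (\ref{step}) follows on the left as well.

Put $r_j=\sqrt{a_j^2+a_{j+1}^2}$ and normalize temporarily by $r_m=1$. By (\ref{Vbound}), one step of the recurrence changes $\ln r_j$ by $O(L^2)$. Across the central interval the change is $O(L^{26})$, and across a tile $J$ it is $O(\dist(J,m)/L)$. Moreover, (\ref{resolvent}) on the tile between $X_i$ and $X_{i+1}$ bounds all coefficients there by $\omega^{-5}|a_{X_i}|$. Thus $\ln r_{X_i}=\ln|a_{X_i}|+O(L^2)$ for $i<N$. Multiplying the relations (\ref{step}), we conclude that
\begin{equation}
\ln r_j=-\Gamma(m,j)+O\Big(\frac{|j-m|}L+L^{26}\Big),\qquad0\le j\le X.
\label{bulk}
\end{equation}

To identify the state near its centre, let $\ell'=\lceil L^{27}\rceil$ and $b=(1-\eta)\gamma$. For $|j|\le\ell'$ put
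\[
y_j=a_{m+j},\qquad W_j=V_{m+j}(k)-2w\tan j\theta,
\]
and let both vanish elsewhere. Since $\vartheta(m,k)-\pi n=O(K^{-1+o(1)})$, we have $W_j=O(K^{-1+o(1)})$. The vector $(\mathcal M+W)y$ consists of cut-off terms only. By (\ref{bulk}), its norm with weight $b$ is $O(\ee^{-\eta\gamma\ell'/2})$. Since $\|y\|_b\ge1$, (\ref{inverse}) and (\ref{Bbound}) give
\[
\|y-cu\|_b\le K^{-1+o(1)}\|y\|_b.
\]
Both $\|u\|_0$ and $\|u\|_b$ are of order one. Hence $|c|\asymp\|y\|_b\asymp\|y\|_0$, and $\ln|c|=O(L^{26})$ by (\ref{bulk}). Dividing the state by $c$ gives (\ref{T2}) and preserves (\ref{bulk}). This also proves (\ref{T1}) for $j\le X$.

\section{Large azimuthal numbers}\label{large}

Put $t_*=\sqrt{1+\lambda^2}$, and take $\ep<t_*-1$. We follow $\ln r_j$ beyond $X$.

For $X\le j\le(1+\ep)k$, (\ref{Vbound}) and (\ref{edge}) give $\sum\ln(2+|V_j|)\le C_0\sqrt\ep K$. This bounds the change of $\ln r_j$. For $t_*k\le j\le(t_*+\ep)k$ the potential is bounded, and the change is at most $C_0\ep K$. Each of these two ranges contributes at most $C_0\ep K$ to $\Gamma$.

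Between them, (\ref{outside}) shows that $V_j$ is within $o(1)$ of a continuous function of $j/k$ with values in $[0,2]$. For a constant potential in $[0,2]$, the product of $N$ transfer matrices and its inverse have norm $O(N)$. For fixed $N$ and large $K$, the same holds for any $N$ consecutive steps of our recurrence. So $\ln r_j$ changes by $O(KN^{-1}\ln N)$ for every fixed $N\ge2$, that is, by $o(K)$. This is the plateau described in \cite{BDD}.

For $j\ge(t_*+\ep)k$ we have $V_j\ge2+c$, and the square summable solution satisfies
\[
\frac{a_{j-1}}{a_j}=V_j-\cfrac1{V_{j+1}-\cfrac1{V_{j+2}-\cdots}}=\ee^{\gamma(j/k)}\big(1+o(1)\big).
\]
The last equality holds because the continued fraction converges uniformly and $V_{j+i}=(2+o(1))\cosh\gamma(j/k)$ for each fixed $i$.

Altogether, for $j\ge X$,
\[
|\ln r_j+\Gamma(m,j)|\le C_0\sqrt\ep K+o(j-m).
\]
Here $j-m\ge\ep^{1/4}K/2$. Choosing $\ep$ small in terms of $\eta$ completes the proof of (\ref{T1}).

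From (\ref{bulk}), (\ref{tail}) and the continued fraction we also get, with some $c>0$,
\begin{equation}
|a_j|\le\ee^{-c|j-m|}\qquad(j\ge0,\ |j-m|\ge\ell').
\label{crude}
\end{equation}

\section{Splitting of doublets}\label{split}

Let $a^\pm$ be the two states, normalized as in (\ref{T2}). Multiply the recurrence for each by the other, subtract, and sum over $j\ge1$. Since $a_0^-=0$,
\begin{equation}
\sum_{j\ge1}\big(V_j(k^+)-V_j(k^-)\big)a_j^+a_j^-=a_0^+a_1^-.
\end{equation}
Between $k^-$ and $k^+$ we have $|V_j'|=O(\omega^{-2}+j^2)$, by (\ref{deriv}), (\ref{Vbound}) and (\ref{outside}). By (\ref{crude}), the terms with $|j-m|>\ell'$ then sum to $o(|k^+-k^-|)$. For $|j|\le\ell'$, the second identity (\ref{riccati}) gives
\[
V_{m+j}'=-\frac{2ws}{\cos^2j\theta}+O(K^{-1+o(1)}).
\]
Using (\ref{T2}) and $\sum v_j^2=1$, we obtain
\begin{equation}
k^+-k^-=-\frac{\lambda\,a_0^+a_1^-}{2s^2}\big(1+o(1)\big).
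\end{equation}
For the odd state $|a_1^-|=r_0$. For the even state $2a_1^+=V_0a_0^+$, so $\ln|a_0^+|=\ln r_0+O(L^2)$. Formula (\ref{bulk}) at $j=0$ now gives (\ref{T4}). The Theorem is proved.

\section{Conclusion}\label{concl}

For every coupling, including the value $\lambda=1$ of \cite{BD,BDD}, almost all states of the billiard (\ref{problem}) are exponentially localized in azimuthal number. The accumulated decay is the integral of the local Lloyd exponent, and the same integral gives the splitting of the doublet. The lower bounds show that the tails and splittings really have this size.

Near its centre a state has the form (\ref{profile}), and its level is displaced by $F(\theta)/x$. The mean spacing in one parity class is $4/x$, so in units of this spacing the displacement is $F(\theta)/4$. It is negative and does not tend to zero at high energy.

The argument does not describe the exceptional states, which include the extreme whispering gallery modes. It also leaves open the Poisson statistics suggested in \cite{BDD}, since the separation used here is on a much smaller scale than the mean spacing. Other boundary functions lead to longer recurrences, and Section~\ref{loc} does not apply to them directly.

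\appendix

\section{Separation of quasi-levels}\label{appS}

Here we prove (\ref{separation}). A quasi-level solves $\mathcal N(m,k)=n$ with $\mathcal N=(\vartheta-\varphi)/\pi$, by (\ref{quant}). A zero of $J_m$ solves the same equation with $\mathcal N=\vartheta/\pi-1/2$. There are $K^{o(1)}$ such functions $\mathcal N$. Each is holomorphic within a distance $K^{1-o(1)}$ of the points concerned, and there $\pi\mathcal N=\Phi+O(1)$.

Let $k=\mathcal K(\mu,\nu)$ solve $\mathcal N(\mu,k)=\nu$, and let $\mathcal K_0$ be the homogeneous function defined by $\Phi(\mu,\mathcal K_0)=\pi\nu$. By Cauchy's inequality, derivatives of order $i$ satisfy
\begin{equation}
\partial^i\mathcal K_0=O(K^{1-i}),\qquad\partial^i(\mathcal K-\mathcal K_0)=O(K^{-i+o(1)}).
\label{symbol}
\end{equation}

Fix $m$ and two of these functions, $\mathcal N$ and $\mathcal N_1$, the first belonging to a cell. Call $n$ \emph{resonant} if $\mathcal K(m,n)$ is the quasi-level of a regular label of that cell and lies within $4\omega$ of a zero, or of another label's quasi-level, of the form $\mathcal K_1(m_1,n_1)$. Choose one partner $(m_1,n_1)$ for each resonant $n$. We show that there are $O(K^{1-\sigma/2})$ resonant $n$, where $\sigma>0$ is a small absolute constant. Summing over $m$, $\mathcal N$ and $\mathcal N_1$ then gives (\ref{separation}).

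The points $\xi=(n,m_1,n_1)/K$ satisfy
\[
\xi_3=h(\xi_1,\xi_2)+O(\omega),\qquad
h(\xi_1,\xi_2)=K^{-1}\mathcal N_1\big(K\xi_2,\mathcal K(m,K\xi_1)\big).
\]
Cover their projections $(\xi_1,\xi_2)$ by $O(K^{\sigma/2})$ squares of side $K^{-\sigma/4}$. It suffices to bound the number of points over one square by $O(K^{1-\sigma})$.

\medskip\noindent\emph{The points lie on an algebraic surface.}
This step is the determinant method of Bombieri and Pila \cite{BP,Pila}. Evaluate the $N=\binom{d+3}3$ monomials of degree at most $d$ at any $N$ of the points. The determinant is zero or at least $K^{-dN}$ in modulus.

Replacing $\xi_3$ by $h$ changes it by $O(\omega)$. Now expand the entries in Taylor series in $(\xi_1,\xi_2)$ about the centre of the square. There are only $i+1$ monomials of degree $i$ in two variables. So every non-zero term in the expansion of the determinant has total order at least $cN^{3/2}$, with $c$ absolute. The determinant is thus $O(K^{-c\sigma N^{3/2}/4+o(1)}+\omega)$.

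As $N^{1/2}/d\to\infty$, all these determinants vanish for a suitable fixed $d=d(\sigma)$. Hence a polynomial $P(\xi)$ of degree at most $d$ vanishes at all the points. We normalize its largest coefficient to have modulus $1$.

\medskip\noindent\emph{Nearby points are collinear.}
Remove $O(1)$ intervals of $\xi_1$ of length $K^{-\sigma}$, so that elsewhere $P(\xi_1,\cdot,\cdot)$ has a coefficient of modulus at least $cK^{-\sigma d}$. This discards $O(K^{1-\sigma})$ values of $n$.

For fixed $\xi_1$, the function $h(\xi_1,\cdot)$ and any fixed number of its derivatives are within $o(1)$ of those of $\Phi(\cdot,t)/\pi$, where $t=\mathcal K(m,K\xi_1)/K$. The latter function is not algebraic, since its derivative is $-\pi^{-1}\arccos(\xi_2/t)$. So $p(\xi_2,\Phi/\pi)$ is not identically zero for any normalized polynomial $p$ of degree at most $d$. By compactness in $(p,\xi_2,t)$, there is a fixed $r$ such that, at every point, one of its derivatives of order at most $r$ exceeds a positive constant in modulus. The same is then true with $h$ in place of $\Phi/\pi$.

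It follows that $|P(\xi_1,\xi_2,h)|$ exceeds $cK^{-\sigma d-2r}$ somewhere on each $\xi_2$-interval of length $K^{-2}$. Put $E=\sigma d+2r+2$. Approximate $h$ on the square, to within $K^{-E-1}$, by a Taylor polynomial $\tilde h$ of bounded degree. The set
\[
\big\{(\xi_1,\xi_2):\ |P(\xi_1,\xi_2,\tilde h)|\le K^{-E}\big\}
\]
contains the projections of our points. For the retained $\xi_1$, its sections consist of intervals of length at most $K^{-2}$.

This set is semialgebraic of bounded complexity. By cell decomposition \cite{BCR}, the lower ends of those intervals form $O(1)$ semialgebraic graphs of bounded complexity. Hence every retained point is within $O(K^{-2})$ of one of $O(1)$ bounded semialgebraic curves $(\xi_1,f_2(\xi_1),f_3(\xi_1))$, at the same value of $\xi_1$.

Cut the curves into $O(1)$ arcs on which the first three derivatives of $f_2$ and $f_3$ exist and keep their signs. Remove the $K^{-\sigma}$-neighbourhoods in $\xi_1$ of the ends, losing another $O(K^{1-\sigma})$ values of $n$. On the rest, monotonicity gives $f_i'=O(K^\sigma)$ and then $f_i''=O(K^{2\sigma})$.

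Divide the remaining range of $n$ into $O(K^{1-\sigma})$ intervals of length at most $K^\sigma$. The integer points $(n,m_1,n_1)$ belonging to one interval and one arc form a set of diameter $O(K^{2\sigma})$, lying within $O(K^{4\sigma-1})$ of a line. Any three span a triangle of area $O(K^{6\sigma-1})<1/2$, so they are collinear.

\medskip\noindent\emph{Such a set has at most three points.}
Suppose it has four, and let $(n,m_1,n_1)$ be one of them. Write their line as $(n+t,m_1+at,n_1+bt)$, where $a,b=O(K^{2\sigma})$. The function
\[
\mathcal K(m,n+t)-\mathcal K_1(m_1+at,n_1+bt)
\]
is $O(\omega)$ at four integers with $|t|\le K^\sigma$. By divided differences, each of its derivatives of order $i\le3$ is $O(\omega)$ somewhere in this range. By (\ref{symbol}), that derivative is $O(K^{-i+O(\sigma)})$ at $t=0$. Here and below the constants in $O(\sigma)$ are absolute. Again by (\ref{symbol}), this estimate persists when both functions are replaced by $\mathcal K_0$.

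Along any straight line in the $(\mu,\nu)$ plane, write $k=\mathcal K_0$, $\mu=k\cos\theta$ and $\pi\nu=k(\sin\theta-\theta\cos\theta)$. The equations $\ddot\mu=\ddot\nu=0$ give
\[
\ddot k=-k\dot\theta^2,\qquad
k\ddot\theta=-2\dot k\dot\theta-2k\dot\theta^2\cot\theta,\qquad
\dddot k=3\dot k\dot\theta^2+4k\dot\theta^3\cot\theta.
\]
Thus the first three derivatives of $k$ determine the angle:
\begin{equation}
\cot^2\theta=-\frac{(k\dddot k+3\dot k\ddot k)^2}{16\,k\,\ddot k^3}.
\label{angle}
\end{equation}
On the line $(m,n+t)$ we have $\dot\theta=\pi\cos\theta/(k\sin^2\theta)$. Since $m\ge\delta K$, this gives $K|\ddot k|\ge c\delta^2$. By (\ref{angle}), the angles of the two lines at $t=0$ differ by $O(K^{-1+O(\sigma)})$. Hence $|m-m_1|\le K^{O(\sigma)}$.

Let $\kappa$ and $\theta\in\Theta_\delta$ now be the quasi-level and an angle of the regular label. By Section~\ref{strong}, both $\vartheta(m,\kappa)$ and $\vartheta(m_1,\kappa)$ lie within $K^{-1+o(1)}$ of $\frac\pi2\mathbb Z$. Their difference is $(m_1-m)\theta+O(K^{-1+O(\sigma)})$, so
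\[
|\sin2(m_1-m)\theta|\le K^{-1+O(\sigma)}.
\]
For small $\sigma$ this contradicts $\theta\in\Theta_\delta$ unless $m_1=m$. But if $m_1=m$, the values of $\vartheta(m,\cdot)$ at $\kappa$ and at its partner differ by at least $\pi/2-o(1)$. The two cannot then be within $4\omega$ of each other.

Each of the $O(K^{1-\sigma})$ sets therefore has at most three points, and (\ref{separation}) follows.

\section{Number of negative eigenvalues}\label{appN}

Here we prove (\ref{half}) for $|t-k|\le L^2$.

For coprime $p,q$, consider $\mathrm{diag}\big(2w\tan(\varphi+\pi pi/q)\big)-T$ on a ring of $q$ sites $i$, with any $w>0$. Let $n(\varphi)$ be its number of negative eigenvalues. By translation, $n$ has period $\pi/q$. It is non-increasing between poles. In each period exactly one diagonal entry has a pole, across which $n$ increases by at most $1$. So $n$ varies by at most $1$.

Cutting a bond changes $n$ by $O(1)$. After the cut, the reflection $i\to-i$ followed by multiplication by $(-1)^i$ turns the matrix at $\varphi$ into minus the matrix at $-\varphi$. The kernel of an open chain has dimension at most $1$. Thus $n(\varphi)+n(-\varphi)=q+O(1)$, and
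\begin{equation}
n(\varphi)=q/2+O(1)\qquad\text{uniformly in }\varphi.
\label{ring}
\end{equation}

For $j\in I$ put $\theta_j=\arccos(j/t)$. Dirichlet's theorem gives coprime $p,q$, with $q=q_j\le L^{18}$, such that $|\theta_j/\pi-p/q|\le1/(qL^{18})$. By (\ref{tan}), for $0\le i<q$,
\[
V_{j+i}(t)=\frac{2\sin\theta_j}\lambda\tan\big(\varphi+\pi pi/q+O(1/q)\big),\qquad\varphi=-\vartheta(j,t).
\]
Here $\beta$ and the variation of $\vartheta_k$ have been absorbed into the phase, which they change by $O(q/K)$.

Apart from $O(1)$ sites near a pole, these entries lie between those of the ring at $\varphi-C/q$ and at $\varphi+C/q$. By monotonicity and (\ref{ring}), this piece of length $q$ has $q/2+O(1)$ negative eigenvalues.

Cut $I$ from left to right. At the current site $j$, take a piece of length $q_j$ if $q_j\ge L^3$, and a single site otherwise. Each cut changes $n_I$ by $O(1)$, and the last incomplete piece has length at most $L^{18}$. Therefore
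\[
\big|n_I(t)-|I|/2\big|\le C\big(|I|L^{-3}+L^{18}+\#\{j\in I:q_j<L^3\}\big).
\]
The middle term is $O(|I|L^{-3})$ because $|I|\ge L^{21}-1$. The number of sites with $q_j<L^3$ is at most
\[
C\sum_{q<L^3}q\Big(\frac K{qL^{18}}+1\Big)=O(KL^{-15}).
\]
The angle $\theta\in\Theta_\ep$ of our label satisfies $|\theta-\pi p/q|\ge\ep/(2q^3)$. So these sites are at a distance at least $cKL^{-9}$ from $m$. If $I$ contains one of them, then $|I|\ge cKL^{-12}$, and their number is again $O(|I|L^{-3})$. This proves (\ref{half}).

\section{The displacement function}\label{appF}

We first sum (\ref{Fsum}). Let brackets denote the average over $\phi$, and let $q$ run over odd positive integers. Parseval's identity gives
\begin{equation}
\sum_jj^2v_j^2=\langle\chi'^2\rangle=2\sum_q\frac{\ee^{-2q\gamma}}{\sin^2q\theta},\qquad
\sum_jv_j^2\ee^{2\ii jt}=\big\langle\ee^{\ii\chi(\phi+t)-\ii\chi(\phi-t)}\big\rangle.
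\label{parseval}
\end{equation}
At $t=\theta$ the second sum equals $\langle\cos2\alpha\rangle=2\tanh\gamma-1$. Hence
\[
\sum_jv_j^2\sin^2j\theta=1-\tanh\gamma.
\]
From (\ref{profile}) and (\ref{alpha}),
\begin{gather*}
\chi'(\phi+\theta)+\chi'(\phi-\theta)=2\sum_qq\alpha_q\cot q\theta\,\cos q\phi,\\
\sin2\alpha=-2\tanh\gamma\;\partial_\gamma\alpha=2\tanh\gamma\sum_qq\alpha_q\cos q\phi.
\end{gather*}
Differentiating the second sum in (\ref{parseval}) at $t=\theta$ therefore gives
\[
\sum_jjv_j^2\sin2j\theta=4\tanh\gamma\sum_q\ee^{-2q\gamma}\cot q\theta.
\]
Substituting the three sums into (\ref{Fsum}) yields (\ref{F}).

Next we show that $F<0$. The bracket $b_j$ in (\ref{Fsum}) is even in $j$, and
\[
b_0=0,\qquad b_1=2\cos^2\theta>0,\qquad b_2=4(1-3\cos^2\theta+4\cos^4\theta)>0.
\]
Let $j\ge3$ and $y=j\theta$. If $y\le\pi/2$, then $b_j>0$ because $\sin2y\ge0$ and $\sin y<js$. If $y\ge\pi/2$, use $\cot\theta\le j/y$ and $s^{-2}=1+\cot^2\theta$ to get
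\[
\frac{b_j}{j^2}\ge\frac89-\frac{|\sin2y|}y-\frac{\sin^2y}{y^2}
\ge\frac89-\frac1{2y^2}-\sqrt{\frac1{y^2}+\frac1{4y^4}}>0.
\]
Since $v$ is not constant, $F<0$.

Finally, labels correspond to integer points $(m,n)$, and $\dd m\,\dd n\approx\pi^{-1}k\sin^2\theta\,\dd k\,\dd\theta$. Their angles therefore have the limiting density $(4/\pi)\sin^2\theta$ on $(0,\pi/2)$. The series (\ref{F}) converges uniformly on each $\Theta_\ep$, so $F$ is continuous there. Letting $K\to\infty$ and then $\eta\to0$, we see that $x(k^\pm-x)$ converges in distribution to $F(\theta)$, with $\theta$ distributed according to this density.

Each bracket in (\ref{F}) is at least $1/(2\sin^2q\theta)-2\cot^2\theta$. Near $\theta=\pi/3$ this gives $-F\ge c(\theta-\pi/3)^{-2}-C$. The limiting probability that $-F>t$ is thus at least $ct^{-1/2}$ for large $t$, and the limiting distribution has infinite mean.

\end{document}
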